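\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}{Example}
\newtheorem{com}{Comment}

\newcommand{\C}{{\bf C}}
\newcommand{\RS}{\overline{\bf C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{On rational approximation and the Cauchy transform on Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a compact set is forward invariant under a holomorphic map, then its complement has uniformly positive density, in the sense of analytic capacity, at the Julia points of the set. Hence every continuous function on a nowhere dense Julia set of a rational map is a uniform limit of rational functions, and the closure $X$ of any union of rotation domains satisfies $R(X)=A(X)$, as conjectured by Levin. We also obtain an F. and M. Riesz Theorem for Fatou components, and describe the measures on the Julia set whose Cauchy transforms are integrable fixed points of the Ruelle-Thurston operator.
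\end{abstract}

\maketitle

\section{Introduction}

The Cauchy transform of a finite complex measure $\nu$ on $\C$ is the function
$$\hat\nu(z)=\int\frac{d\nu(w)}{w-z}.$$
The integral converges absolutely almost everywhere with respect to area, $\hat\nu$ is locally integrable, and $\bar\partial\hat\nu=-\pi\nu$, see \cite{garnett}.

For a compact $X\subset\C$, write $R(X)$ for the uniform closure on $X$ of the rational functions with poles off $X$, and $A(X)$ for the continuous functions on $X$ that are holomorphic in $\Int X$. Following Levin \cite{L1}, we say that $X$ is an {\it A-compact} if $R(X)=A(X)$, and a {\it C-compact} if $R(X)=C(X)$. A measure on $X$ annihilates $R(X)$ exactly when its Cauchy transform vanishes outside $X$. Thus $X$ is a C-compact if and only if it carries no such measure except zero. The standard example of a nowhere dense continuum that is not a C-compact is Roth's Swiss cheese \cite{gamelin}.

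These notions enter holomorphic dynamics through the Ruelle-Thurston operator of a rational function $f$,
$$T_fH(y)=\sum_{f(z)=y}\frac{H(z)}{f'(z)^2}.$$
A failure of transversality along summable critical orbits produces a fixed point $\hat\nu$ of $T_f$, where $\nu$ is a measure on these orbits. The contraction property of $T_f$ shows that $\hat\nu$ vanishes outside the closure of the orbits and the Herman rings. To conclude that $\nu=0$ one needs an approximation theorem. For this reason the results of Makienko \cite{mak}, Levin \cite{L2}, \cite{L3} and Astorg \cite{astorg} come with side conditions, typically that a postcritical set is a C-compact. To treat Herman rings, Levin \cite{L1} extended the F. and M. Riesz Theorem to unions of finitely connected domains. Its application to rotation domains requires the closure of their union to be an A-compact, and he conjectured that this is always so (see the end of Section 2 of \cite{L1}, and \cite[Comment 1]{L3}). One is led to the following question.

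\smallskip
{\it Which invariant compact sets of a holomorphic map are A-compacts? In particular, can a Swiss cheese lie in a nowhere dense Julia set of a rational function?}
\smallskip

The cases treated so far rest on criteria that make no use of the dynamics: the set has zero area, or each of its boundary points lies on the boundary of a complementary component. These criteria cover Julia sets of polynomials and rotation domains with locally connected boundaries, see \cite{L2}, \cite{L3}. However, a Julia set can have positive area \cite{BC}, and can even be a Sierpi\'nski carpet of positive area \cite{FY}. Then neither criterion applies.

Theorem \ref{main} answers the question. {\it Every} forward invariant compact with boundary in the Julia set is an A-compact. No condition is imposed on the critical orbits, the area or the topology, and the map need only be holomorphic near the compact. Levin's conjecture is a special case. For rational maps we go further and prove a uniqueness theorem for Cauchy transforms (Theorem \ref{uniq}), which has content also when the Julia set is the whole sphere. The same method shows that, except for flexible Latt\`es maps, an integrable Cauchy transform fixed by $T_f$ vanishes almost everywhere on the Julia set (Theorem \ref{fixed}).

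The main observation is elementary. Take a point whose orbit leaves a neighborhood of an invariant compact $K$, and consider the largest disk around it in which no point leaves earlier. By the Schwarz lemma, a definite part of this disk misses $K$. The boundary of the disk contains a point that does leave earlier, and the construction can be repeated there. So the holes of $K$, enlarged by a fixed factor, form connected chains at every scale. Tolsa's theorem \cite{T1} turns such a chain into a lower bound for analytic capacity.

Several ingredients are borrowed. Playing a connected set against the size of a Cauchy transform goes back to Thomson \cite{thomson}; for the use of Tolsa's estimates in this context see \cite{ARS}. Lemma \ref{capacity} uses the classical duality of Garabedian and Havin, see \cite{garnett}. The disks in Section \ref{rat} come from Zalcman's rescaling lemma \cite{zalcman}. Obtaining a holomorphic line field as a limit of rescalings is an idea of McMullen \cite{mcm}, see also \cite{hais}, \cite{MM}. The contraction property of $T_f$ is due to Thurston \cite{DH}.

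\section{Statements}

\subsection{Main result and (counter-)examples}
Measures are complex and finite, and $\|\nu\|$ is the total variation of $\nu$. We denote by $B(x,r)$ an open Euclidean disk and by $\omega_\Omega$ the harmonic measure of a domain $\Omega$. The analytic capacity of a compact $E\subset\C$ is
$$\gamma(E)=\sup\Big|\lim_{z\to\infty}zh(z)\Big|,$$
where $h$ runs over the holomorphic functions in $\RS\setminus E$ with $|h|\le1$ and $h(\infty)=0$. For an arbitrary set one takes the supremum over its compact subsets. Recall that $\gamma(B(x,r))=r$.

Let $U\subset\RS$ be open and $f:U\to\RS$ holomorphic. The Fatou set of $f$ consists of the points near which all iterates $f^n$ are defined and form a normal family. Its complement is denoted by $J(f)$. For rational, entire and meromorphic functions this is the usual Julia set.

\begin{defi}[see \cite{L1}]
Pairwise disjoint finitely connected domains $\Omega_i$, none of which has an isolated boundary point, form a {\it D-collection} if their harmonic measures are mutually singular and, for each $i$, the radial boundary values of a conformal map from a circular domain onto $\Omega_i$ are injective on a set of full length.
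\end{defi}

\begin{theo}\label{main}
Let $f:U\to\RS$ be holomorphic and let $K\subset U\cap\C$ be a compact set with $f(K)\subset K$.
\begin{enumerate}
\item[{\bf P1.}] There is $c>0$ such that
\begin{equation}\label{thickK}
\gamma\big(B(x,r)\setminus K\big)\ge cr\qquad\text{for all }x\in K\cap J(f),\ 0<r\le1.
\end{equation}
\item[{\bf P2.}] Every compact $X\subset K$ with $\partial X\subset J(f)$ is an A-compact, and $\partial X$ is a C-compact. In particular, $K\cap J(f)$ is a C-compact.
\item[{\bf P3.}] Let $X$ be as in {\bf P2}, and assume that the components $\Omega_i$ of $\Int X$ are finitely connected. Then they form a D-collection, and every measure $\nu$ on $\partial X$ with $\hat\nu=0$ off $X$ can be written as
\begin{equation}\label{riesz}
\nu=\sum_i\nu_i,\qquad \nu_i\ll\omega_{\Omega_i},\qquad \sum_i\|\nu_i\|=\|\nu\|.
\end{equation}
In particular, $\nu$ has no atoms.
\end{enumerate}
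\end{theo}

For $f(z)=z^2$ and $X=K$ the closed unit disk, {\bf P3} is the F. and M. Riesz Theorem. Since $c$ does not depend on $x$ and $r$, the bound (\ref{thickK}) holds also at Lebesgue density points of a Julia set of positive area. At such points its analog for area is false.

\begin{exa}
The condition $\partial X\subset J(f)$ cannot be dropped. Let $f(z)=z^2$ and let $S\subset B(0,1/2)$ be a Swiss cheese. Then $K=\{0\}\cup\bigcup_{n\ge0}f^n(S)$ is compact, forward invariant and nowhere dense. It is not a C-compact, because closed subsets of C-compacts are C-compacts. Hence it is not an A-compact either.
\end{exa}

\begin{exa}
Some restriction on the orbit of $X$ is needed. If $f$ is a Latt\`es map, then $J(f)=\RS$ contains every Swiss cheese. Moreover, every nowhere dense plane continuum is a component of the Julia set of some meromorphic function \cite{MRW}. So a Swiss cheese can lie in a nowhere dense Julia set of a transcendental map.
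\end{exa}

\subsection{A uniqueness theorem for rational maps}
In the rest of this section $f$ is a rational function of degree at least $2$, and $J=J(f)$.

\begin{theo}\label{uniq}
Let $\Delta$ be a measurable set of positive area, and put $O=\bigcup_{n\ge0}f^{-n}(\Delta)$.
\begin{enumerate}
\item[{\bf P1.}] There is $c>0$ such that $\gamma(O\cap B(x,r))\ge cr$ for all $x\in J\cap\C$ and $0<r\le1$.
\item[{\bf P2.}] If $\nu$ is a measure on $\C$ and $\hat\nu=0$ almost everywhere on $O$, then $\hat\nu=0$ almost everywhere on $J$. In particular, $\nu=0$ if $J=\RS$.
\item[{\bf P3.}] Let $X\subset\C$ be a compact set with $\partial X\subset J$ such that the complement of $\bigcup_{n\ge0}f^n(X)$ has positive area. Then $\partial X=X\cap J$, the set $X$ is an A-compact, $\partial X$ is a C-compact, and part {\bf P3} of Theorem \ref{main} holds for $X$.
\end{enumerate}
\end{theo}

Taking $X\subset J$ in {\bf P3} we get

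\begin{coro}\label{julia}
If $J\neq\RS$, then every compact subset of $J\cap\C$ is a C-compact. In particular, $R(J)=C(J)$ whenever $\infty\notin J$.
\end{coro}

\subsection{A particular case: rotation domains}
A rotation domain is a Siegel disk or a Herman ring. There are finitely many of them \cite{shish}; let $W$ be their union. The map $f:W\to W$ is a bijection and $\deg f\ge2$. Therefore,
\begin{equation}\label{other}
\text{if }W\neq\emptyset,\text{ then }f^{-1}(W)\setminus W\text{ is a non-empty open subset of }\RS\setminus J.
\end{equation}
The first assertion of the next corollary is the conjecture of \cite{L1}.

\begin{coro}\label{rot}
Let $V$ be the union of a non-empty collection of bounded rotation domains. Then $\overline V$ is an A-compact. If $E\subset\C$ is compact, $\partial V\subset E\subset J$, and $\nu$ is a measure on $E$ with $\hat\nu=0$ off $E\cup V$, then $\nu=\sum_A\nu_A$, where $A$ runs over the collection and the measures $\nu_A\ll\omega_A$ are mutually singular.
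\end{coro}

\begin{proof}
The set $X=E\cup V$ is compact and $\partial X\subset J$. Its orbit lies in $J\cup W$, and by (\ref{other}) this set misses an open set. By part {\bf P3} of Theorem \ref{uniq}, $X$ is an A-compact, $\partial X=E$, $\Int X=V$, and (\ref{riesz}) holds. For $E=\partial V$ we have $X=\overline V$.
\end{proof}

\begin{com}
The same proof applies to a bounded union of finitely connected Fatou components of any type, provided its orbit misses some Fatou component. By Theorem \ref{main}, the closure of a cycle of rotation domains of a transcendental function is also an A-compact, provided it is bounded. In \cite{L3} it is suggested that the conjecture should hold because closures of Herman rings are disjoint and have finitely many complementary components. We neither use nor prove these topological statements.
\end{com}

We turn to the problem for which \cite{L1} was written.

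\begin{theo}\label{fixed}
Suppose that $f$ is not a flexible Latt\`es map. Let $\nu$ be a measure on $\C$ such that $\hat\nu\in L^1(\C)$ and $T_f\hat\nu=\hat\nu$ almost everywhere.
\begin{enumerate}
\item[{\bf P1.}] $\hat\nu=0$ almost everywhere on $J$.
\item[{\bf P2.}] Assume that $\nu$ is carried by $J$, and that $f$ is normalized so that its Herman rings are bounded. Then $\hat\nu=0$ almost everywhere outside the Herman rings. In each ring $A$ we have $\hat\nu=C_A(\varphi_A'/\varphi_A)^2$, where $C_A$ is a constant and $\varphi_A$ is a linearizing coordinate. Moreover, $\nu=\sum_A\nu_A$ with $\nu_A\ll\omega_A$. In particular, $\nu$ has no atoms, and $\nu=0$ if there are no Herman rings.
\end{enumerate}
\end{theo}

In \cite[Lemma 2.1]{L3} the representation of $\nu$ in {\bf P2} is obtained assuming that the support of $\nu$ is a C-compact and that the closure of the relevant Herman rings is an A-compact. See also \cite{mak2} for a special class of maps. In Theorem \ref{fixed} the support of $\nu$ is allowed to be the whole sphere.

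A critical point $c$ is {\it summable} if $\sum_n\|Df^n(f(c))\|^{-1}<\infty$, with norms in the spherical metric. Such a point lies in $J$.

\begin{coro}\label{trans}
Suppose that $f$ is not a flexible Latt\`es map. Let $c_1,\dots,c_p$ be distinct summable critical points with $\omega(c_j)\ne\RS$ for every $j$, and normalize $f$ so that their orbits avoid $\infty$. Then the space of nearby rational maps with the same degree and critical multiplicities contains a $p$-dimensional manifold $\Lambda\ni f$ with the following property. For every holomorphic family $f_t\in\Lambda$ with $f_0=f$ and a non-zero tangent vector at $t=0$, there is $j$ such that
$$\lim_{m\to\infty}\frac{\frac{d}{dt}\big|_{t=0}f_t^m(c_j(t))}{(f^{m-1})'(f(c_j))}$$
exists and is non-zero. Here $c_j(t)$ is the critical point of $f_t$ with $c_j(0)=c_j$.
\end{coro}

\begin{proof}
This is the conclusion of \cite[Theorem 1]{L3}. It is proved there under two hypotheses, both understood after a M\"obius change of coordinate: $\mathcal C=\bigcup_j\omega(c_j)$ is a C-compact, and a certain union of closures of Herman rings is an A-compact. The second one holds by Corollary \ref{rot}. Each $\omega(c_j)$ is a closed forward invariant subset of $J$ different from $\RS$, so it is nowhere dense by Montel's theorem. Hence $\mathcal C\ne\RS$, and the first hypothesis holds by Theorem \ref{main}.
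\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Preparatory statements}
We use three standard properties of $\gamma$, see \cite{garnett}. A continuum $\Gamma$ has $\gamma(\Gamma)\ge\frac14\diam\Gamma$. If a compact $E$ is covered by finitely many disks, then $\gamma(E)$ is at most the sum of their radii. Finally, $\gamma$ is continuous along decreasing sequences of compacts.

For a measure $\nu$ put
$$C_*\nu(y)=\sup_{t>0}\Big|\int_{|w-y|>t}\frac{d\nu(w)}{w-y}\Big|,\qquad
M\nu(y)=\sup_{t>0}\frac{|\nu|(\overline B(y,t))}{t}.$$
Both functions are Borel, since it is enough to consider rational $t$.

\begin{theo}[X. Tolsa \cite{T1}, \cite{T2}; see also {\cite[Chapters 4 and 6]{T3}}]\label{tolsa}
There is an absolute constant $C_0$ with the following properties.
\begin{enumerate}
\item[(a)] If a compact $E$ is the union of Borel sets $E_1$ and $E_2$, then $\gamma(E)\le C_0(\gamma(E_1)+\gamma(E_2))$.
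\item[(b)] $\gamma(\{C_*\nu>\lambda\})\le C_0\|\nu\|/\lambda$ for every compactly supported measure $\nu$ and every $\lambda>0$.
\end{enumerate}
\end{theo}

By a {\it chain} we mean a finite family of closed disks of positive radii whose union is connected. The {\it diameter} of a chain is the diameter of this union.

\begin{lem}\label{chain}
There is an absolute constant $C_1$ with the following property. Let $\{D_j\}$ be a chain of diameter $d$, let $\nu$ be a compactly supported measure, and let $\lambda>0$. If the mean value of $|\hat\nu|$ over each $D_j$ is at least $\lambda$, then $\lambda d\le C_1\|\nu\|$.
\end{lem}

\begin{proof}
Let $D$ be one of the disks, $\rho$ its radius, and $y\in D$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ is the restriction of $\nu$ to $\overline B(y,4\rho)$. The mean value of $u\mapsto1/|w-u|$ over $D$ is at most $2/\rho$ for every $w$. So the mean value of $|\hat\nu_1|$ over $D$ is at most $2\|\nu_1\|/\rho\le8M\nu(y)$.

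For $u\in D$ and $|w-y|>4\rho$ we have $|u-y|\le2\rho$ and $|w-u|\ge|w-y|/2$. Hence
$$|\hat\nu_2(u)-\hat\nu_2(y)|\le4\rho\int_{|w-y|>4\rho}\frac{d|\nu|(w)}{|w-y|^2}
\le4\rho\int_{4\rho}^\infty\frac{2|\nu|(\overline B(y,t))}{t^3}\,dt\le2M\nu(y).$$
Also $|\hat\nu_2(y)|\le C_*\nu(y)$. Altogether,
$$\lambda\le C_*\nu(y)+10M\nu(y)\qquad\text{for every }y\in\Gamma:=\bigcup_jD_j.$$
Thus $\Gamma\subset\{C_*\nu>\lambda/3\}\cup\{M\nu>\lambda/20\}$.

By the Vitali covering lemma, each compact subset of $\{M\nu>\lambda/20\}$ is covered by finitely many disks of total radius at most $60\|\nu\|/\lambda$. Theorem \ref{tolsa} now gives
$$d/4\le\gamma(\Gamma)\le C_0(3C_0+60)\|\nu\|/\lambda.\qedhere$$
\end{proof}

\begin{lem}\label{capacity}
Let $\{D_j\}$ be a chain of diameter $d$, and let $Y$ be a measurable set with $\area(Y\cap D_j)\ge\theta\area(D_j)$ for all $j$, where $\theta>0$. Then $\gamma(Y)\ge\theta d/C_1$.
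\end{lem}

\begin{proof}
Fix $\theta'\in(0,\theta)$ and a compact $E\subset Y$ with $\area(E\cap D_j)\ge\theta'\area(D_j)$ for all $j$. Let $E_\epsilon$ be the open $\epsilon$-neighborhood of $E$. Consider finite sums $h(w)=\sum a_k/(w-z_k)$ with $z_k\in E_\epsilon$. By the maximum principle and the definition of $\gamma$,
$$\Big|\sum a_k\Big|\le\gamma(\overline{E_\epsilon})\sup_{\partial E_\epsilon}|h|.$$
By the Hahn-Banach and Riesz theorems, the functional $h\mapsto\sum a_k$ is represented by a measure $\nu$ on $\partial E_\epsilon$ with $\|\nu\|\le\gamma(\overline{E_\epsilon})$. This means that $\hat\nu=1$ in $E_\epsilon$. So the mean value of $|\hat\nu|$ over each $D_j$ is at least $\theta'$, and Lemma \ref{chain} gives $\theta'd\le C_1\gamma(\overline{E_\epsilon})$. Letting $\epsilon\to0$ we get $\theta'd\le C_1\gamma(E)\le C_1\gamma(Y)$. Now let $\theta'\to\theta$.
\end{proof}

Call a compact $X\subset\C$ {\it regular} if there is $c>0$ such that
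$$\gamma(B(x,r)\setminus X)\ge cr\qquad\text{for all }x\in\partial X,\ 0<r\le1.$$
We need three known results about approximation.

\begin{theo}[A. G. Vitushkin \cite{vit}; T. Gamelin and J. Garnett \cite{GG}]\label{vit}
A regular compact $X$ is an A-compact. Moreover, every bounded holomorphic function in $\Int X$ is the pointwise limit in $\Int X$ of a bounded sequence from $A(X)$.
\end{theo}

This is a special case of the capacity criteria in \cite[Chapter VIII, \S\S8 and 11]{gamelin}. Indeed, $\gamma$ agrees with the continuous analytic capacity on the open sets $B(x,r)\setminus X$, and both capacities of $B(x,r)\setminus\Int X$ are at most $r$.

In the next two theorems $V$ is a bounded open set whose components $\Omega_i$ are finitely connected and have no isolated boundary points. By $A(V)$ we denote the continuous functions on $\overline V$ that are holomorphic in $V$.

\begin{theo}[A. Davie \cite{Da}, \cite{Da1}; Z. Qiu \cite{qiu}]\label{davie}
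The components of $V$ form a D-collection if and only if every bounded holomorphic function in $V$ is the pointwise limit of a bounded sequence from $A(V)$.
\end{theo}

\begin{theo}[G. Levin {\cite[Theorem 1]{L1}}]\label{levin}
Let $E$ be a C-compact with $\partial V\subset E\subset\C\setminus V$. Assume that $\{\Omega_i\}$ is a D-collection, $A(V)=A(\overline V)$, and $\overline V$ is an A-compact. Then every measure $\nu$ on $E$ with $\hat\nu=0$ off $E\cup V$ is a sum of mutually singular measures $\nu_i\ll\omega_{\Omega_i}$.
\end{theo}

\begin{lem}\label{regular}
If $X$ is regular, then $X$ is an A-compact, $\partial X$ is a C-compact, and the assertion of part {\bf P3} of Theorem \ref{main} holds for $X$.
\end{lem}

\begin{proof}
Put $V=\Int X$ and $E=\partial X$. We have $\Int\overline V=V$, so $A(V)=A(\overline V)$. The compacts $E$ and $\overline V$ lie in $X$, and their boundaries lie in $\partial X$. Hence they are regular. By Theorem \ref{vit}, the sets $X$, $\overline V$ and $E$ are A-compacts. Being nowhere dense, $E$ is a C-compact. If $V=\emptyset$, this finishes the proof.

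Let $V\ne\emptyset$ have finitely connected components. An isolated boundary point of a component would be an interior point of $X$, so there are no such points. By Theorems \ref{vit} and \ref{davie}, the components form a D-collection. Theorem \ref{levin} now gives (\ref{riesz}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $\delta\in(0,1]$ so small that the closure of
$$N=\{z\in\C:\dist(z,K)<\delta\}$$
lies in $U$ and contains no poles of $f$. Put $m=\max\{\delta,\sup_N|f|\}$ and $\theta=\delta/(2m)$.

For $z\in\C$, let $\tau(z)$ be the least $n\ge0$ with $f^n(z)\notin N$, and put $\tau(z)=\infty$ if there is no such $n$. The sets $Y_n=\{\tau\le n\}$ are closed and non-empty. If $1\le\tau(z)<\infty$, define
$$d(z)=\dist(z,Y_{\tau(z)-1})>0.$$

{\bf Claim.} {\it If $1\le\tau(z)<\infty$, then the disk $B(z,\theta d(z))$ is disjoint from $K$.}

\smallskip
Indeed, let $n=\tau(z)$. In $B(z,d(z))$ the iterates $f^0,\dots,f^{n-1}$ take values in $N$. So $f^n$ is holomorphic in this disk and $|f^n|\le m$. By the Schwarz lemma, for $w\in B(z,\theta d(z))$,
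$$|f^n(w)-f^n(z)|\le\frac{2m|w-z|}{d(z)}<\delta.$$
Since $\dist(f^n(z),K)\ge\delta$, it follows that $f^n(w)\notin K$. As $f(K)\subset K$, we get $w\notin K$. The Claim is proved.

\smallskip
Let $x\in K\cap J(f)$ and $0<r\le\delta$. There is $z_0\in B(x,r/4)$ with $\tau(z_0)<\infty$. Otherwise all iterates would be defined and uniformly bounded near $x$, contrary to $x\in J(f)$.

Suppose that $z_j\in B(x,r/2)$ with $\tau(z_j)<\infty$ has been chosen. Then $z_j\in N$, so $\tau(z_j)\ge1$. Put
$$\rho_j=\min\{d(z_j),r/2\},\qquad D_j=\overline B(z_j,\rho_j)\subset B(x,r).$$
If $\rho_j=r/2$, we stop. Otherwise we choose $z_{j+1}\in\partial D_j$ with $\tau(z_{j+1})<\tau(z_j)$, which is possible by the definition of $d(z_j)$. If $z_{j+1}\notin B(x,r/2)$, we stop, and if not, we continue with $z_{j+1}$. Since $\tau$ decreases at each step, the process terminates.

The disks $D_j$ form a chain, because $z_{j+1}\in D_j$. Their union contains $z_0$, and it contains either a disk of radius $r/2$ or a point outside $B(x,r/2)$. So the diameter of the chain is at least $r/4$. By the Claim, the set $B(x,r)\setminus K$ occupies at least the fraction $\theta^2$ of the area of each $D_j$. Lemma \ref{capacity} gives
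$$\gamma(B(x,r)\setminus K)\ge\frac{\theta^2r}{4C_1},\qquad 0<r\le\delta.$$
By monotonicity of $\gamma$, (\ref{thickK}) holds with $c=\delta\theta^2/(4C_1)$. This proves {\bf P1}.

By {\bf P1}, every compact $X\subset K$ with $\partial X\subset J(f)$ is regular, and $K\cap J(f)$ has empty interior. So {\bf P2} and {\bf P3} follow from Lemma \ref{regular}. \qed

\section{Proofs of Theorems \ref{uniq} and \ref{fixed}}\label{rat}

\subsection{Preparatory statements}
Here $f$ is rational, of degree at least $2$. There may be no open set for the orbits to escape to, so we build the chains from disks on which some iterate expands.

Write $g^\#=|g'|/(1+|g|^2)$, and let $L\ge1$ be a Lipschitz constant of $f$ in the spherical metric. Then, in $\C$,
\begin{equation}\label{lip}
(f^0)^\#\le1,\qquad (f^n)^\#\le L\,(f^{n-1})^\#\quad(n\ge1).
\end{equation}

\begin{defi}
Let $R\ge1$. A disk $B(z,s)$ is an {\it $R$-disk} of time $n$ if its {\it rescaling} $G(w)=f^n(z+sw)$ satisfies $G^\#(0)=1$ and $G^\#(w)\le2$ for $|w|<R$. Its {\it enlargement} is the closed disk $\overline B(z,2RLs)$.
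\end{defi}

Suppose that $G_k$ is the rescaling of a $k$-disk for each $k\ge1$. By Marty's theorem, a subsequence of $G_k$ converges locally uniformly in $\C$ to a meromorphic function $G$. It is non-constant, since $G^\#(0)=1$. By Picard's theorem, $G$ omits at most two values.

\begin{lem}\label{zchain}
Let $R\ge1$, $x\in J\cap\C$ and $0<r\le1$. Then $B(x,r)$ contains a chain of diameter at least $r/(4L)$ that consists of enlargements of $R$-disks.
\end{lem}

\begin{proof}
We start with the usual selection argument:
\begin{equation}\label{select}
\begin{gathered}
\text{if }(f^n)^\#(z)=1/s>0,\text{ then there is an $R$-disk }B(z',s')\\
\text{of time $n$ with }s'\le s\text{ and }|z'-z|\le2Rs.
\end{gathered}
\end{equation}
Indeed, if $B(z,s)$ is not an $R$-disk of time $n$, then $(f^n)^\#(\zeta)>2/s$ at some $\zeta\in B(z,Rs)$. Replace $z$ by $\zeta$ and $s$ by $1/(f^n)^\#(\zeta)<s/2$, and repeat. The process stops because $(f^n)^\#$ is bounded in $\C$, and the total displacement is at most $2Rs$.

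Put $t=r/(2L)$. Call an $R$-disk {\it inner} if its enlargement lies in $B(x,t)$. By Marty's theorem, the functions $(f^n)^\#$ are not uniformly bounded in any neighborhood of $x$. So (\ref{select}) provides an inner $R$-disk $B(z_0,s_0)$ with $|z_0-x|<t/2$.

Let $B(z_j,s_j)$ be an inner $R$-disk of time $n$. Then $s_j<1$, so $n\ge1$ and $(f^{n-1})^\#(z_j)\ge1/(Ls_j)$ by (\ref{lip}). By (\ref{select}), there is an $R$-disk $B(z_{j+1},s_{j+1})$ of time $n-1$ with
$$s_{j+1}\le Ls_j,\qquad|z_{j+1}-z_j|\le2RLs_j.$$
In particular, $z_{j+1}$ belongs to the enlargement of $B(z_j,s_j)$. The times decrease, so we eventually reach a disk that is not inner. We stop at the first one.

The enlargements of all these disks form a chain. The last enlargement has center in $B(x,t)$ and radius less than $Lt$, so the whole chain lies in $B(x,r)$. The chain contains $z_0$ and a point outside $B(x,t)$. Hence its diameter is at least $t/2$.
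\end{proof}

The next lemma is a substitute for the Lebesgue density theorem. The disks it produces may be much smaller than their distance to $x$, so the density theorem itself says nothing about them.

\begin{lem}\label{density}
Let $\nu$ be a measure on $\C$, and let $x\in J\cap\C$ be such that $\int|w-x|^{-1}d|\nu|(w)<\infty$. Then for all $R\ge1$ and $\epsilon>0$ there is an $R$-disk such that the mean value of $|\hat\nu-\hat\nu(x)|$ over its enlargement is less than $\epsilon$.
\end{lem}

\begin{proof}
By dominated convergence,
$$\eta(r):=\int\min\Big\{1,\frac{2r}{|w-x|}\Big\}\frac{d|\nu|(w)}{|w-x|}\to0\qquad\text{as }r\to0.$$
Let $\nu_r$ be the restriction of $\nu$ to $B(x,2r)$. Then $\|\nu_r\|\le2r\eta(r)$. For almost every $u\in B(x,r)$,
$$\hat\nu(u)-\hat\nu(x)-\hat\nu_r(u)=\int_{|w-x|\ge2r}\frac{(u-x)\,d\nu(w)}{(w-u)(w-x)}-\int_{|w-x|<2r}\frac{d\nu(w)}{w-x}.$$
In the first integral $|w-u|\ge|w-x|/2$, so the right-hand side has modulus at most $\eta(r)$.

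Suppose the lemma fails. Take $r\le1$ with $\eta(r)<\epsilon$, and the chain given by Lemma \ref{zchain}. The mean value of $|\hat\nu_r|$ over each disk of the chain is at least $\epsilon-\eta(r)$. By Lemma \ref{chain},
$$(\epsilon-\eta(r))\frac{r}{4L}\le2C_1r\eta(r).$$
This is false for small $r$.
\end{proof}

\begin{lem}\label{spread}
Let $\Delta$ and $O$ be as in Theorem \ref{uniq}. There are $R\ge1$ and $\theta>0$ such that $\area(O\cap D)\ge\theta\area(D)$ for the enlargement $D$ of every $R$-disk.
\end{lem}

\begin{proof}
Otherwise there are $k$-disks, $k\ge1$, whose rescalings $G_k$ satisfy
$$\area\{w:|w|<k,\ G_k(w)\in\Delta\}\to0.$$
Pass to a subsequence that converges to a non-constant function $G$. As $G$ omits at most two values, there is $w_0$ such that $G(w_0)\in\C$ is a density point of $\Delta$. Choose a small closed disk $B_0$ centered at $w_0$. For all large $k$ we have $|G_k'|\le C$ in $B_0$, and $G_k(B_0)$ contains a disk $B_1$ centered at $G(w_0)$, with $C$ and $B_1$ independent of $k$. Then
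$$0<\area(\Delta\cap B_1)\le C^2\area(B_0\cap G_k^{-1}(\Delta))\to0,$$
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}
Take $R$ and $\theta$ from Lemma \ref{spread}. Apply Lemma \ref{capacity} to the chain from Lemma \ref{zchain} and the set $Y=O\cap B(x,r)$. We get {\bf P1} with $c=\theta/(4LC_1)$.

To prove {\bf P2}, let $x\in J\cap\C$ be a point where the integral $\hat\nu(x)$ converges absolutely. Since $\hat\nu=0$ almost everywhere on $O$, the mean value of $|\hat\nu-\hat\nu(x)|$ over the enlargement of any $R$-disk is at least $\theta|\hat\nu(x)|$. By Lemma \ref{density}, $\hat\nu(x)=0$.

To prove {\bf P3}, let $\Delta$ be the complement of $\bigcup_{n\ge0}f^n(X)$. Then $O\cap X=\emptyset$. By {\bf P1}, no point of $J$ is interior to $X$, and $X$ is regular. It remains to apply Lemma \ref{regular}. \qed

\subsection{Proof of Theorem \ref{fixed}}
We use the following result.

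\begin{theo}[C. McMullen {\cite[Lemma 3.16]{mcm}}]\label{mcm}
Suppose that a rational map of degree at least $2$ has a measurable invariant line field which, almost everywhere on some non-empty open subset of the Julia set, equals $\bar q/|q|$ for a holomorphic quadratic differential $q\not\equiv0$. Then the map is a flexible Latt\`es map.
\end{theo}

Put $H=\hat\nu$, $S=\{H\ne0\}$, and $u=H/|H|$ on $S$. For almost every $y$,
$$|H(y)|=\Big|\sum_{f(z)=y}\frac{H(z)}{f'(z)^2}\Big|\le\sum_{f(z)=y}\frac{|H(z)|}{|f'(z)|^2}.$$
The two sides have the same finite integral over $\C$, so they are equal almost everywhere. This has two consequences.

First, each non-zero term $H(z)/f'(z)^2$ is a positive multiple of $H(y)$. Therefore, for almost every $z\in S$ and all $n\ge0$,
\begin{equation}\label{line}
f^n(z)\in S,\qquad u(f^n(z))\,\frac{(f^n)'(z)^2}{|(f^n)'(z)|^2}=u(z).
\end{equation}
Second, the finite measure with density $|H|$ is $f$-invariant. By the Poincar\'e recurrence theorem, almost every point of $S$ is recurrent. By the classification of periodic Fatou components, a recurrent point of the Fatou set is either an attracting periodic point or a point of $W$. Hence
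\begin{equation}\label{outside}
H=0\quad\text{almost everywhere outside }J\cup W.
\end{equation}

{\it Proof of} {\bf P1}. Suppose, to the contrary, that $H(x)\ne0$ at some $x\in J\cap\C$ where the integral converges absolutely. Apply Lemma \ref{density} with $R=k$ and $\epsilon=k^{-3}$. We obtain $k$-disks $B(z_k,s_k)$, of times $n_k$, such that
\begin{equation}\label{conv}
\int_{|w|<k}|H(z_k+s_kw)-H(x)|\,d\area(w)\le\frac{4\pi L^2}{k}\to0.
\end{equation}
After passing to a subsequence, their rescalings $G_k$ converge to a non-constant meromorphic function $G$.

Let $y_0\in\C$ be a value that $G$ takes at a non-critical point. All but countably many $y_0$ have this property. On a small disk $B$ centered at $y_0$ there are univalent branches $\psi$ of $G^{-1}$ and, for large $k$, $\psi_k$ of $G_k^{-1}$, such that $\psi_k\to\psi$ and $\psi_k'\to\psi'$ uniformly, and $|\psi'|$ is bounded away from zero. Put $\zeta_k(y)=z_k+s_k\psi_k(y)$, so that $f^{n_k}(\zeta_k(y))=y$.

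By (\ref{conv}), $H\circ\zeta_k\to H(x)$ in $L^1(B)$, hence almost everywhere along a subsequence. Since $H(x)\neq0$, for almost every $y\in B$ and all large $k$ in this subsequence we can apply (\ref{line}) at $z=\zeta_k(y)$. It gives $y\in S$ and
$$u(y)=u(\zeta_k(y))\,\frac{\psi_k'(y)^2}{|\psi_k'(y)|^2}.$$
In the limit,
\begin{equation}\label{hol}
u(y)=\frac{H(x)\psi'(y)^2}{|H(x)\psi'(y)^2|}\qquad\text{for almost every }y\in B.
\end{equation}

Countably many such disks $B$ cover $\C$ up to a countable set. So $S$ has full area. By (\ref{outside}) and (\ref{other}), this forces $J=\RS$. By (\ref{line}), $\bar u\,d\bar z/dz$ is an invariant line field on $J$. By (\ref{hol}), in $B$ it equals $\bar q/|q|$ with $q=H(x)\psi'(y)^2dy^2$. Theorem \ref{mcm} says that $f$ is a flexible Latt\`es map, which is a contradiction. This proves {\bf P1}.

\smallskip
{\it Proof of} {\bf P2}. By {\bf P1} and (\ref{outside}), $H=0$ almost everywhere outside $W$. Each point of $W$ has exactly one preimage in $W$. So the equation $T_fH=H$ reduces to
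$$H(f(z))f'(z)^2=H(z)\qquad\text{almost everywhere in }W.$$
Since $\nu$ is carried by $J$, the function $H$ is holomorphic in $W\cap\C$.

Let $A$ be a rotation domain. In the coordinate $w=\varphi_A(z)$ the first return map is an irrational rotation $w\mapsto\lambda w$. Write $H(z)dz^2=h(w)dw^2$. The function $h$ is integrable, it is holomorphic except possibly at $\varphi_A(\infty)$, and $\lambda^2h(\lambda w)=h(w)$. Hence $w^2h(w)$ is constant on circles centered at $0$, and so it is a constant $C_A$. If $A$ is a Siegel disk, integrability at $w=0$ gives $C_A=0$.

Thus $H=0$ almost everywhere outside the union $V$ of the Herman rings, and $H=C_A(\varphi_A'/\varphi_A)^2$ in each ring $A$. If $V=\emptyset$, then $\nu=-\bar\partial H/\pi=0$. Otherwise $\nu$ is supported on $\overline V\cap J=\partial V$, and $\hat\nu=0$ off $\overline V$. Corollary \ref{rot} with $E=\partial V$ gives $\nu=\sum_A\nu_A$ with $\nu_A\ll\omega_A$. \qed

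\end{document}
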